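\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\enp}{\hfill$\Box$\medskip}

\title{Homotopy of Cyclotomic Complexes \\ via the Fermat Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By results of Musiker, Reiner and Meshulam, certain balanced complexes $K_A$ have the homology of spaces built from spheres and the coefficients of the cyclotomic polynomial $\Phi_n$. We study their homotopy type in the critical case $n=pqr$. For almost all such $n$ we prove that $K_\emptyset$ is aspherical, and that the fundamental groups of $K_\emptyset$ and of every $K_{\{j\}}$ contain nonabelian free groups. Our bound on the number of exceptional $n$ has the correct order. We also show that the homotopy type of $K_\emptyset$ depends only on $p$, $q$ and $\pm r$ modulo $pq$, and determine it for several infinite families.
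\end{abstract}

\section{Introduction}

Let $p_0,\ldots,p_k$ be distinct primes with product $n$, and let $Y=\Z_{p_0}*\cdots*\Z_{p_k}$. An integer $j$ labels the $k$-simplex $(j \bmod p_0,\ldots,j \bmod p_k)$ of $Y$. For $I\subset\Z$ write $X(I)$ for the union of the $(k-1)$-skeleton of $Y$ and the simplices labelled by $I$. Translating $I$ does not change $X(I)$ up to isomorphism. This note concerns the complexes
$$K_A=X\big(A\cup\{\varphi(n)+1,\ldots,n-1\}\big),\qquad A\subset\{0,\ldots,\varphi(n)\}.$$

Write $\Phi_n(z)=\sum_j c_jz^j$ and $d_A=\gcd(c_j:j\in A)$. Let $M_\emptyset=S^{k-1}$, and for $A\neq\emptyset$ let
$$M_A=\big(S^{k-1}\cup_{d_A}e^k\big)\vee\bigvee^{|A|-1}S^k,$$
where $e^k$ is attached by a map of degree $d_A$. The following was proved by Musiker and Reiner \cite{MR} for singletons and by Meshulam \cite{Me} in general.

\begin{theorem}[Musiker and Reiner, Meshulam]\label{hom}
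$K_A$ and $M_A$ have isomorphic integral homology.
\end{theorem}

If $k\leq1$ then $K_A$ is a graph. If $k\geq3$ then $K_\emptyset$ is simply connected, hence $K_\emptyset\simeq S^{k-1}$ as observed in \cite{MR}, and $K_A\simeq M_A$ follows (see Section \ref{s:per}). This leaves the {\it ternary} integers $n=pqr$, where $p<q<r$ are primes. For these, Musiker and Reiner asked whether $K_A\simeq M_A$ when $|A|\leq1$. Kosti\'c, Milo\v{s}evi\'c and Petrovi\'c \cite{KMP1} found that this fails for $n=105$. Kosti\'c \cite{Ko} obtained partial answers by discrete Morse theory, and the ternary case is studied further in \cite{KMP2}.

Our main result shows that for almost every ternary $n$ the answer is negative for all these $A$ at once. By Landau's theorem, the number of ternary $n\leq N$ is asymptotic to $N(\log\log N)^2/(2\log N)$.

\begin{theorem}\label{main}
For all but $O(N\log\log N/\log N)$ ternary $n\leq N$, the complexes $K_\emptyset$ and $K_{\{0\}}$ are aspherical, and each of the groups
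$$\pi_1(K_\emptyset),\ \pi_1(K_{\{0\}}),\ \pi_1(K_{\{1\}}),\ \ldots,\ \pi_1(K_{\{\varphi(n)\}})$$
contains a nonabelian free group. The order of the bound on the exceptions is best possible.
\end{theorem}

For instance, $K_{\{0\}}$ is always acyclic and almost never contractible. Theorem \ref{main} follows from an explicit criterion. Let $\|\cdot\|$ denote the distance to the nearest integer. Call a ternary $n=pqr$ {\it generic} if
\begin{itemize}
\item[(G1)] $q\not\equiv\pm1\pmod p$ and $\|r/(pq)\|>1/p$;
\item[(G2)] there is a reduced fraction $\mu/\nu$ with $\nu\geq4p$ and $|r/q-\mu/\nu|\leq\nu^{-2}$, such that $\|gr/q\|\geq p/q$ for all integers $1\leq g<p\nu$.
\end{itemize}

\begin{theorem}\label{gen}
Let $n=pqr$ be generic.
\begin{itemize}
\item[(i)] If $A=\{0,\ldots,h-1\}$ with $0\leq h\leq p-4$, then $K_A$ is aspherical and $\pi_1(K_A)$ contains a nonabelian free group.
\item[(ii)] If $p\geq13$ and at most one element of $A$ is $\geq p-13$, then $\pi_1(K_A)$ contains a nonabelian free group.
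\end{itemize}
\end{theorem}

We also determine the homotopy type for many non-generic $n$. The definition of $X(I)$ makes sense for any pairwise coprime positive integers $p,q,r$. Let $K(p,q,r)=X(I)$, where $I$ consists of
$$L=pq+qr+rp-p-q-r$$
consecutive integers. This complex is symmetric in $p,q,r$, and for primes it is $K_\emptyset$. A {\it move} replaces one entry of the triple by a positive integer congruent to it, up to sign, modulo the product of the other two.

\begin{theorem}\label{per}
(i) Moves preserve the homotopy type of $K(p,q,r)$.

\noindent
(ii) If $n=pqr$ is ternary and moves lead from $(p,q,r)$ to a triple with an entry $1$ or $2$, then $K_A\simeq M_A$ for every $A$. In particular this holds if $n$ is even, or if $r\equiv\pm1,\pm2\pmod{pq}$.

\noindent
(iii) For every $l\geq1$ there are infinitely many ternary $n$ for which $K_\emptyset$ is homotopy equivalent to the presentation complex of the Baumslag--Solitar group $\langle c,v\mid vc^lv^{-1}=c^{l+1}\rangle$. One may take $n=165$ for $l=1$ and $n=273$ for $l=2$.
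\end{theorem}

Part (i) is a homotopical counterpart of Kaplan's periodicity theorem for the height of $\Phi_{pqr}$ \cite{Ka}, and the use of coprime triples follows Bachman \cite{Ba}. We have not been able to consult the full texts of \cite{Ko,KMP1,KMP2}, and special cases of Theorem \ref{per} may well appear there.

In Section \ref{s:model} we replace $K_A$ by a complex with $p$ vertices, and in Section \ref{s:per} we deduce Theorem \ref{per}. In Section \ref{s:fermat} this complex is cut into pieces that are controlled by geodesics on a surface. Theorems \ref{gen} and \ref{main} are proved in Section \ref{s:pi}.

\section{A Model with $p$ Vertices}\label{s:model}

Let $p,q,r$ be pairwise coprime with $2\leq p<q$ and $r\geq1$. Let $0\leq h\leq p$ satisfy $L+h\leq pqr$, and let
$$I_h=\{j\in\Z:\ p+q-h\leq j<pq+(p+q-1)r\}.$$
Then $|I_h|=L+h$, so in the ternary case $X(I_h)\cong K_{\{0,\ldots,h-1\}}$.

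Define a $2$-complex $Z_h$ on the vertex set $P=\Z_p$. For each $j\in\Z_{pq}$ it has an edge $u_j$ from $j$ to $j+qr$. Any $p$ edges with distinct initial vertices form a directed $p$-cycle. We attach $2$-cells along two families of such cycles:
\begin{itemize}
\item the {\it rows} $R_a$, for $a\in\Z_q$, with edges $u_{ra-qb}$, $0\leq b<p$;
\item the {\it columns} $C_j$, for $p+q-h\leq j<pq$, with edges $u_{j+ir}$, $0\leq i<p$.
\end{itemize}
Rows and columns are regarded as closed cells.

\begin{proposition}\label{model}
$X(I_h)\simeq Z_h$. If one further triangle of $Y$ is added to $X(I_h)$, the result is homotopy equivalent to $Z_h\cup_we^2$, where $w$ is a loop in $R_a\cup(R_t\cup\cdots\cup R_{t+p-2})$ for some $a$ and $t$.
\end{proposition}

\pf{Proof} Label the edges of the graph $B=\Z_p*\Z_q$ by $\Z_{pq}$. Let $U_j$ be the path with edges $j$ and $j+qr$. It runs from $j\in\Z_p$ through $j\in\Z_q$ to $j+qr\in\Z_p$. The paths $U_{j+ir}$, $0\leq i<p$, form a simple cycle $\Omega_j$ with edge set
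\begin{equation}\label{cyc}
\{j+ir:\ 0\leq i<p\ \text{ or }\ q\leq i<q+p\}.
\end{equation}

The complex $X(I_h)$ is the union of $B$ and the cones over the links $B_z\subset B$ of the vertices $z\in\Z_r$. Let $j$ be the least element of $I_h$ congruent to $z$ modulo $r$. The edges of $B_z$ are the terms of $j,j+r,j+2r,\ldots$ that lie in $I_h$. They are distinct, and there are at least $p+q-1$ of them.

The first $p+q-1$ form a spanning tree of $B$, as in the theorem of Fine and Wilf on periodic words. Indeed, the paths $U_{j+ir}$ with $0\leq i\leq p-2$ connect all of $\Z_p$, and the first $q$ edges reach all of $\Z_q$. Each later edge has the form $j'+(p+q-1)r$, where $j'\equiv z\pmod r$ and $p+q-h\leq j'<pq$. It lies on $\Omega_{j'}$, whose other edges precede it. Attaching discs along these cycles therefore makes $B_z$ contractible, so the result is homotopy equivalent to the cone relative to $B_z$. Thus, relative to $B$,
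\begin{equation}\label{discs}
X(I_h)\simeq B\cup\{\text{discs along }\Omega_j:\ p+q-h\leq j<pq\}.
\end{equation}

Now place the vertex $ra\in\Z_q$ at the centre of $R_a$ and join it to the corners. The union of the rows deformation retracts onto this copy of $B$, taking $u_j$ to $U_j$ and $\partial C_j$ to $\Omega_j$. Hence $X(I_h)\simeq Z_h$.

Finally, consider a triangle $(x,y,z)$. Within the cone over $B_z$, the path $y,z,x$ is homotopic to an edge of $B_z$ at $y$ followed by a path in $\bigcup_{i=0}^{p-2}U_{j+ir}$. So we may take $ra\equiv y$ and $rt\equiv j$ modulo $q$.
\enp

\section{Periodicity}\label{s:per}

Suppose that $k\geq2$ and $K_\emptyset\simeq S^{k-1}$. Then $K_A$ is homotopy equivalent to $S^{k-1}$ with $|A|$ cells of dimension $k$ attached. Sliding these cells over one another performs the Euclidean algorithm on their degrees, whose gcd is $d_A$ by Theorem \ref{hom}. Hence $K_A\simeq M_A$.

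\pf{Proof of Theorem \ref{per}} The complex $K(p,q,1)$ is the cone over $\Z_p*\Z_q$ with one open triangle removed. It is thus a cone with one extra edge, and is homotopy equivalent to $S^1$.

(i) Suppose the move changes $r$. By the preceding remark we may assume $2\leq p<q$. The cycles (\ref{cyc}) depend only on $r$ modulo $pq$. Replacing $r$ by $-r$ turns $\Omega_j$ into $\Omega_{j-(p+q-1)r}$, since the index set in (\ref{cyc}) is invariant under $i\mapsto p+q-1-i$. Translations are automorphisms of $B$, so the claim follows from (\ref{discs}).

(ii) It remains to show that $K(2,q,r)\simeq S^1$ for $q\geq3$. Here $Z_0$ has two vertices and its $2$-cells are bigons. It is the suspension of a graph whose vertices are the $u_j$ and whose edges are the bigons. Contracting the edges that come from rows leaves the vertex set $\Z_q$, with $q-2$ of the $q$ edges $\{j,j+r\}$. This is a forest with two components, so $Z_0\simeq S^1$.

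(iii) Let $p=3$, $q=3l+1$ and $r=q+1$. After a translation, the row and column relations of $Z_0$ are
$$u_ju_{j+2q}u_{j+q}=1\quad(0\leq j<q),\qquad u_ju_{j+q+1}u_{j+2q+2}=1\quad(0\leq j<2q-3).$$
For $0\leq j<q-4$, column $j$ allows us to replace column $j+r$ by $u_j=u_{j+3}$. So $u_0,\ldots,u_{q-2}$ has period $3$. Contract the spanning tree $u_0\cup u_2$, and write $c=u_1$ and $v_j=u_{q+j}$.

The rows eliminate $u_{2q+j}=u_j^{-1}v_j^{-1}$. The columns $0\leq j\leq q-4$ eliminate $v_{j+2}=u_jv_{j+1}u_{j+2}^{-1}$, which gives $v_{q-2}=c^{l-1}v_1c^{1-l}$. The columns $q-2$, $q$ and $q-1$ eliminate respectively
$$v_{q-1}=1,\qquad v_0=v_1c,\qquad u_{q-1}=c^{-1}v_1c.$$
Only column $q-3$ remains. It reads $cv_{q-2}=u_{q-1}$, that is, $c^{l+1}v_1=v_1c^l$. Each step slides $2$-cells or cancels a $2$-cell against an edge, and so preserves the homotopy type.

By Dirichlet's theorem, choose a prime $r'\equiv r\pmod{3q}$ and then any prime $q'\equiv q\pmod{3r'}$. By (i), $K(3,q',r')\simeq K(3,q,r)$. The two examples come from the moves $(3,5,4)\to(3,5,11)$ and $(3,7,8)\to(3,7,13)$.
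\enp

\section{Geodesics on the Fermat Surface}\label{s:fermat}

Let $n=pqr$ be generic, so that $p\geq5$ by (G1). Fix $0\leq h\leq p-4$, and put $m=p-h$ and $Z=Z_h$.

For $a,t\in\Z$ and $b\in\Z_p$ write $e(a,b)=u_{ra-qb}$ and $C(t,b)=C_{rt-qb}$, with indices reduced modulo $pq$. The edges of $C(t,b)$ are the $e(a,b)$ with $t\leq a<t+p$. Let $b_t=\lfloor rt/q\rfloor$, and call $t$ {\it special} if $rt-qb_t<m$. The column indices absent from $Z$ are $0,\ldots,q+m-1$. Thus $C(t,b)$ is absent exactly when $b\equiv b_t$, or when $t$ is special and $b\equiv b_t-1$.

The special integers form $m$ classes modulo $q$. If $s<s'$ are special then $\|(s'-s)r/q\|<p/q$, so (G2) gives
\begin{equation}\label{gap}
s'-s\geq p\nu.
\end{equation}

Let $F$ be the following complex on the vertex set $P$. For $(a,b)\in\Z_p^2$ it has an edge $[a,b]$ from $ra-qb$ to $ra-qb+qr$. It has a $p$-gon $\rho_a$ on the edges with first coordinate $a$, and a $p$-gon $\gamma_b$ on the edges with second coordinate $b$. The edge following $[a,b]$ is $[a,b-r]$ in $\rho_a$ and $[a+q,b]$ in $\gamma_b$.

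Every edge lies in one $\rho$-face and one $\gamma$-face. Going through two corners at a vertex takes the outgoing edge $[a,b]$ to $[a+q,b+r]$, so each link is a single $2p$-cycle. Hence $F$ is a closed orientable surface with Euler characteristic $3p-p^2$. (It is the classical cell decomposition of the Fermat curve of degree $p$.) Let $\Gamma\subset F$ be the dual graph, whose vertices we name after the faces.

Let $F_t\subset Z$ be the union of $R_t,\ldots,R_{t+p-1}$ and those $C(t,b)$ that are present. The rule $e(a,b)\mapsto[a,b]$ identifies $F_t$ with $F$ minus the open face $\gamma_{b_t}$, and also minus $\gamma_{b_t-1}$ if $t$ is special.

For special $s$, let $E_s$ be the union of $R_{s+1},\ldots,R_{s+p-2}$ and the $p-2$ columns $C(s,b)$ that are present. Under this identification, $E_s$ is obtained from $F$ by deleting the open cells that meet the $4$-cycle
$$\ell_s=(\rho_{s-1},\gamma_{b_s},\rho_s,\gamma_{b_s-1})\subset\Gamma.$$
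So $E_s$ is a deformation retract of $F\setminus\ell_s$. It is connected and contains $P$, and in particular $\ell_s$ does not separate $F$. It follows that $E_s$ is aspherical, that $\pi_1(E_s)$ is free of rank $p^2-3p+1$, and that $\pi_1(E_s)\to\pi_1(F)$ is injective.

For the rest of this section fix consecutive special integers $s<s'$, and consider the {\it piece}
$$V=E_s\cup F_{s+1}\cup\cdots\cup F_{s'-1}\cup E_{s'}.$$
Its edges lie in the rows $R_a$ with $s\leq a<s'+p$, which are distinct by (\ref{gap}). So $e(a,b)\mapsto[a,b]$ defines a cellular map $f:V\to F$.

\begin{proposition}\label{piece}
(i) $V$ collapses onto the union of $E_s$ and one edge, and also onto the union of $E_{s'}$ and one edge.

\noindent
(ii) If a path in $E_s$ with endpoints in $P$ is homotopic in $V$, relative to its endpoints, to a path in $E_{s'}$, then it is a null-homotopic loop in $E_s$.

\noindent
(iii) If a loop in $E_s$ is freely homotopic in $V$ to a loop in $E_{s'}$, then it is null-homotopic in $E_s$.
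\end{proposition}

The proof uses nonpositive curvature; see \cite[Chapters II.1--II.6]{BH} for the standard facts below. Triangulate $F$ by the triangles $(x,\rho_a,\gamma_b)$, where $x$ is an endpoint of $[a,b]$. Make them congruent Euclidean isosceles triangles with a right angle at $\rho_a$. Each vertex lies in $2p$ triangles, so all cone angles exceed $2\pi$, and the universal cover $\widetilde F$ is a CAT(0) plane. The angle between consecutive edges of $\Gamma$ is $\pi$ at $\rho_a$ and $\pi/2$ at $\gamma_b$. Write $\widetilde P$ and $\widetilde\Gamma$ for the preimages of $P$ and $\Gamma$.

Consider the bi-infinite path in $\Gamma$
$$\lambda=(\ldots,\rho_{s-1},\gamma_{b_s},\rho_s,\gamma_{b_{s+1}},\rho_{s+1},\ldots,\rho_{s'-1},\gamma_{b_{s'}},\rho_{s'},\ldots),$$
whose initial part winds forever around $\ell_s$ and whose final part winds forever around $\ell_{s'}$. Since $\|r/(pq)\|>1/p$, we have $b_{t+1}\not\equiv b_t\pmod p$, so $\lambda$ never backtracks. At each visit to a vertex $\gamma_b$ it passes between $\rho_{a-1}$ and $\rho_a$ for some $a$. These two edges are not consecutive at $\gamma_b$, since $q\not\equiv\pm1\pmod p$. Thus $\lambda$ is a local geodesic. Its lifts to $\widetilde F$ are complete geodesics, which we call {\it walls}. Each wall divides the plane into two sides.

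\begin{proposition}\label{cross}
Let $\sigma\subset\widetilde F$ be a complete geodesic, or a geodesic segment joining distinct points of $\widetilde P$. Then some wall meets $\sigma$ in exactly one point, at which $\sigma$ passes from one side to the other.
\end{proposition}

\pf{Proof} Put $\theta=r/q$, and let $J$ be the longer of the intervals $[0,1-\{\theta\})$ and $[1-\{\theta\},1)$. Whenever the fractional part $\{t\theta\}$ lies in $J$, the difference $b_{t+1}-b_t$ takes a fixed value $\beta\not\equiv0\pmod p$. We claim that for all $a,b\in\Z_p$ there is a $t$ with $s\leq t<s'$ and
\begin{equation}\label{all}
(t,b_t,b_{t+1})\equiv(a,b,b+\beta)\pmod p.
\end{equation}
Take $t=t_0+pi$, where $s\leq t_0<s+p$, $t_0\equiv a$ and $0\leq i<\nu$. By (\ref{gap}), $t<s'$. The sufficient condition $t\theta\in b+J+p\Z$ asks that $i\theta$ lie in a given half-open arc of $\mathbb{R}/\Z$ of length at least $1/(2p)\geq2/\nu$. Such an arc contains some $[l/\nu,(l+1)/\nu]$. This in turn contains some $i\theta$, because the errors $i(\theta-\mu/\nu)$ have a common sign and absolute value less than $1/\nu$. The claim follows.

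At a vertex $v$ of $\widetilde\Gamma$, parametrize the circle of directions by $\mathbb{R}/p\Z$, with the edges of $\widetilde\Gamma$ at the integers. By (\ref{all}) there is an integer $1\leq d\leq p-1$ such that for every $i$ some wall passes through $v$ along the edges $\{i,i+d\}$. If $v$ lies over some $\gamma_b$ then $d\neq1,p-1$.

The intersection of two geodesics is convex. It therefore suffices to find a wall and an interior point $v$ of $\sigma$ at which the two directions of the wall strictly separate those of $\sigma$.

Suppose first that $\sigma\not\subset\widetilde\Gamma$. Each component of $\widetilde F\setminus\widetilde\Gamma$ is bounded and contains just one point of $\widetilde P$. So $\sigma$, suitably oriented, leaves such a component at a point $v\in\widetilde\Gamma$. If $v$ is interior to an edge, take any wall containing that edge. If $v$ is a vertex, we may assume that $\sigma$ arrives from a direction in $(0,1)$. This sector has angle at most $\pi$, so $\sigma$ leaves in a direction belonging to
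$$(1,p)=(1,1+d)\cup(d,p).$$
Accordingly take a wall along $\{1,1+d\}$ or along $\{0,d\}$.

Suppose now that $\sigma\subset\widetilde\Gamma$. Then $\sigma$ passes through a lift $v$ of some $\gamma_b$ along two non-consecutive edges. After renumbering these are $0$ and $i$, with $2\leq i\leq p/2$. We may also assume $2\leq d\leq p/2$. Take a wall along $\{1-d,1\}$.
\enp

\pf{Proof of Proposition \ref{piece}} (i) Two edges of $R_{s+p-1}$ are not in $E_s$. Add one of them to $E_s$. Adding the other together with $R_{s+p-1}$ is an elementary expansion. For $t=s+1,\ldots,s'-1$ in turn, add each of the $p-1$ columns $C(t,b)$ with its new edge $e(t+p-1,b)$, and then $R_{t+p-1}$ with its last edge. Finally add each of the $p-2$ columns $C(s',b)$ with its new edge. All these steps are elementary expansions, and they produce $V$. Starting from $E_{s'}$, argue in the same way with decreasing $t$, using $e(t,b)$ and $R_t$.

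For the remaining parts let $\widehat V\to V$ be the pullback of $\widetilde F\to F$ along $f$, and let $\widehat f:\widehat V\to\widetilde F$ be the induced map. To a wall $\Lambda$ we attach a $\Z_2$-valued $1$-cochain $\kappa$ on $\widehat V$. For $s\leq t\leq s'$ let $\Lambda_t$ be the initial ray of $\Lambda$ that ends at the term $\gamma_{b_t}$ of $\lambda$. If $\widehat e$ lies over an edge of $F_t$, put $\kappa(\widehat e)=1$ when $\Lambda_t$ crosses $\widehat f(\widehat e)$, and $\kappa(\widehat e)=0$ otherwise.

This does not depend on the choice of $t$. Indeed, $e(a,b)$ lies in $F_t$ exactly for $a-p<t\leq a$. The segment $\Lambda_{t+1}\setminus\Lambda_t$ crosses only lifts of edges of $\rho_t$, and $t\not\equiv a\pmod p$ for $a-p<t<a$.

Each $2$-cell of $V$ lies in some $F_t$ and then maps to a face other than $\gamma_{b_t}$. The ray $\Lambda_t$ leaves any lift of this face that it enters. So $\kappa$ is a cocycle. Since $\Lambda_s$ projects into $\ell_s$ and $\Lambda\setminus\Lambda_{s'}$ projects into $\ell_{s'}$, we have:
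\begin{itemize}
\item[$(*)$] $\kappa$ vanishes on edge paths over $E_s$. On an edge path over $E_{s'}$ it equals $1$ exactly when $\Lambda$ separates the images of the endpoints.
\end{itemize}

(ii) We may assume both paths are edge paths. Lift them to homotopic paths in $\widehat V$ with common endpoints. If the conclusion fails, these endpoints have distinct images in $\widetilde P$, because $\pi_1(E_s)$ injects in $\pi_1(F)$. By Proposition \ref{cross} some wall separates the images. By $(*)$ its cocycle takes different values on the two lifts, a contradiction.

(iii) Let $\delta\subset E_s$ and $\delta'\subset E_{s'}$ be closed edge paths with $\delta\simeq\eta\delta'\eta^{-1}$ for an edge path $\eta$ in $V$. Suppose $\delta$ is essential in $E_s$. Fix a lift $\widehat\eta$ of $\eta$. The lifts of $\delta$ and $\delta'$ at its endpoints lead to the endpoints of $g\widehat\eta$, for a deck transformation $g\neq1$ of $\widetilde F$. As $F$ is compact, $g$ translates a complete geodesic $\sigma$. Choose a wall $\Lambda$ crossing $\sigma$ as in Proposition \ref{cross}.

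The distance to $\Lambda$ is a convex function on $\sigma$ with a single zero, so it tends to infinity in both directions. Hence for large $i$ the images of $g^{-i}\widehat\eta$ and $g^i\widehat\eta$ avoid $\Lambda$ and lie on opposite sides of it. These two paths, together with lifts of $\delta^{2i}$ and $(\delta')^{2i}$, form a null-homotopic loop in $\widehat V$. The values of $\kappa$ on its four parts are $0,0,0,1$, a contradiction.
\enp

\section{The Fundamental Group of $K_A$}\label{s:pi}

Let $s_0<\cdots<s_m=s_0+q$ be consecutive special integers. Write $E^i=E_{s_i}$, so that $E^m=E^0$, and let $V_i$ be the piece between $s_{i-1}$ and $s_i$. Then $Z=V_1\cup\cdots\cup V_m$.

The rows of $V_i$ are the $R_a$ with $s_{i-1}<a\leq s_i+p-2$, and its columns are the $C(t,b)$ with $s_{i-1}\leq t\leq s_i$. Its only edges outside these rows are those of $E^{i-1}$ on $R_{s_{i-1}}$ and those of $E^i$ on $R_{s_i+p-1}$. With indices modulo $m$, it follows from (\ref{gap}) that $V_i\cap V_{i+1}=E^i$. It also follows that non-adjacent pieces, and distinct $E^i$, meet exactly in $P$.

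Applying Proposition \ref{piece}(i) repeatedly, we see that
$$H=E^0\cup V_1\cup\cdots\cup V_{m-4}$$
is homotopy equivalent to a graph, and that each of $\pi_1(E^0)$ and $\pi_1(E^{m-4})$ is a free factor of $\pi_1(H)$. We close up the cycle of pieces by the amalgamation argument that Higman used for his four-generator group \cite{Hi}.

\begin{proposition}\label{square}
Let $T$ be obtained from $H$ by attaching $2$-cells, possibly none, and let $Z'$ be obtained from $Z$ by attaching the same cells. Suppose that $E^0$ and $E^{m-4}$ are $\pi_1$-injective in $T$. Then $E^0$ is $\pi_1$-injective in $Z'$. If $T$ is aspherical, then so is $Z'$.
\end{proposition}

\pf{Proof} For a connected complex $S\supset P$ let $G(S)=\pi_1(S/P)$. The space $S/P$ is homotopy equivalent to the wedge of $S$ and $p-1$ circles. So $\pi_1(S)$ injects in $G(S)$, and $S/P$ is aspherical if and only if $S$ is.

The group $G(S)$ is the universal group of the fundamental groupoid of $S$ on $P$, and has the following normal form \cite[Chapters 8 and 9]{Br}. Each element is uniquely a product of homotopy classes of paths with endpoints in $P$, none a null-homotopic loop, such that no path starts where the preceding one ends. Consequently, $\pi_1$-injective inclusions induce injections on $G$, and Proposition \ref{piece}(ii) gives
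\begin{equation}\label{triv}
G(E^{i-1})\cap G(E^i)=1\quad\text{in } G(V_i).
\end{equation}

Let $T_1=T\cup V_{m-3}$. Then $G(T_1)$ is the amalgam of $G(T)$ and $G(V_{m-3})$ over $G(E^{m-4})$. The factors meet in $G(E^{m-4})$, so (\ref{triv}) gives $G(E^0)\cap G(E^{m-3})=1$ in $G(T_1)$.

Next let $S_1=T_1\cup V_{m-2}$ and $S_2=V_{m-1}\cup V_m$. Their groups are amalgams over $G(E^{m-3})$ and $G(E^{m-1})$ respectively. In each of them, an alternating product of nontrivial elements of $G(E^0)$ and $G(E^{m-2})$ is a reduced word. Since $S_1\cap S_2=E^0\cup E^{m-2}$, the group
$$G(S_1\cap S_2)=G(E^0)*G(E^{m-2})$$
injects in both $G(S_1)$ and $G(S_2)$. It therefore injects in their amalgam $G(Z')$. The resulting injection $\pi_1(E^0)\to G(Z')$ factors through $\pi_1(Z')$.

After collapsing $P$, every gluing above is along a connected aspherical subcomplex that is $\pi_1$-injective on both sides. By Whitehead's theorem such gluings preserve asphericity (see \cite[Theorem 1B.11]{Ha}).
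\enp

\pf{Proof of Theorem \ref{gen}} Part (i) follows from Proposition \ref{model} and from Proposition \ref{square} with $T=H$.

(ii) Enlarging $A$ replaces $\pi_1(K_A)$ by a quotient, and free subgroups of a quotient lift. So we may assume $A=\{0,\ldots,h-1\}\cup\{j\}$, where $h=p-13\leq j$. Then $m=13$, and $K_A\simeq Z\cup_we^2$ with $w$ as in Proposition \ref{model}.

Any $p-1$ consecutive rows lie in a single piece, so $w$ lies in the union of two pieces. Among the other eleven or more pieces, six are cyclically consecutive. We may thus choose $s_0$ so that $w\subset V_2\cup\cdots\cup V_8$. Here $H=V_1\cup\cdots\cup V_9$. By Proposition \ref{square} it suffices to show that $E^0$ and $E^9$ are $\pi_1$-injective in $T=H\cup_we^2$. This is clear if $w$ is null-homotopic in $H$, so assume it is not.

We use Magnus' Freiheitssatz \cite[Chapter II]{LS}: a free factor of a free group embeds in the quotient by the normal closure of $w$, unless $w$ is conjugate into that factor. Suppose $w$ is conjugate to some $\delta\in\pi_1(E^0)$. In the amalgam
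$$\pi_1(H)=\pi_1(V_1)*_{\pi_1(E^1)}\pi_1(V_2\cup\cdots\cup V_9),$$
the element $\delta$ lies in the first factor and in a conjugate of the second. It therefore fixes an edge of the Bass--Serre tree at the vertex of the first factor. This means that $\delta$ is conjugate within $\pi_1(V_1)$ to an element of $\pi_1(E^1)$. By Proposition \ref{piece}(iii) we get $\delta=1$, a contradiction. The same argument in $V_9$ handles $E^9$.
\enp

\pf{Proof of Theorem \ref{main}} By Theorem \ref{gen} we need only count the ternary $n\leq N$ that are non-generic or have $p<13$. The classical estimates used below can be found in \cite{MV}.

Since $pq\leq N^{2/3}$, each pair $(p,q)$ accounts for $O(N/(pq\log N))$ values of $n$. Discard the pairs with
$$p<13,\qquad\text{or}\quad q\leq p^5,\qquad\text{or}\quad q>N^{1/8}.$$
By Mertens' estimate the sum of $1/(pq)$ over them is $O(\log\log N)$. Discard also the remaining pairs with $q\equiv\pm1\pmod p$. For fixed $p$, the Brun--Titchmarsh inequality bounds the sum of these $1/q$ by $O(p^{-1}\log\log N)$. So the sum of $1/(pq)$ is again $O(\log\log N)$.

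Fix a pair that was not discarded, and suppose that $\|r/(pq)\|>1/p$ and
$$\|gr/q\|\geq p^{-2}\quad(1\leq g<4p),\qquad\|gr/q\|\geq p/q\quad(1\leq g<p^3).$$
Dirichlet's approximation theorem gives a reduced fraction $\mu/\nu$ with $\nu\leq p^2$ and $|\nu r/q-\mu|<p^{-2}$. Then $\nu\geq4p$ and $p\nu\leq p^3$, so $n$ is generic.

As $r$ runs over the units modulo $pq$, each of these multiples $gr$ is uniformly distributed over the nonzero residues modulo $q$. The proportion of units that violate one of the conditions is therefore
$$O\big(p^{-1}+p\cdot p^{-2}+p^3\cdot p/q\big)=O(1/p).$$
As $pq\leq N^{1/4}$, the Brun--Titchmarsh inequality shows that these classes contain $O(N/(p^2q\log N))$ primes $r\leq N/(pq)$. Summing over $p$ and $q$ gives $O(N\log\log N/\log N)$.

Finally, every even ternary $n$ is an exception by Theorem \ref{per}(ii). By Landau's theorem the number of these up to $N$ is asymptotic to $N\log\log N/(2\log N)$.
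\enp

\noindent
{\bf Remark:} Theorems \ref{gen} and \ref{per} do not cover every triple. We have not obtained a complete list of the ternary $n$ for which $K_\emptyset\simeq S^1$, but Theorems \ref{main} and \ref{per} show that the number of such $n\leq N$ has order exactly $N\log\log N/\log N$.

\end{document}
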